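\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical trace inequality with variable exponents]{On the best constant and the extremals of the critical Sobolev trace inequality with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the localized best constant of the variable exponent Sobolev trace immersion at every critical point. We then determine when a best constant lying below the localized ones is attained without the usual hypothesis $p^+<r^-$: for Lipschitz exponents this holds if $p>N/2$ on the critical set, and it can fail for every $p\le N/2$. Finally, we give local existence conditions in the whole range $1<p<N$. The favourable sign of the normal derivative of $p$ changes at $p=(N+1)/2$.
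\end{abstract}

\maketitle

\section{Introduction}

Variable exponent Sobolev spaces are the natural setting for energies whose growth changes from point to point, such as those used for electrorheological fluids and in image restoration. Their general theory can be found in \cite{libro}.

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^1$ domain and let $\Gamma\subsetneq\p\Omega$ be closed, possibly empty. Throughout the paper $p\in C(\bar\Omega)$ and $r\in C(\p\Omega)$ satisfy
$$
1<p^-\le p^+<N,\qquad 1\le r(x)\le p_*(x):=\frac{(N-1)p(x)}{N-p(x)},
$$
where $\pm$ denote supremum and infimum, and they have a modulus of continuity $\omega$ with
\begin{equation}\label{modulus}
\omega(s)\ln s\to0\quad\text{as }s\to0^+.
\end{equation}
We are interested in the extremals for
$$
T=T(p(\cdot),r(\cdot),\Omega,\Gamma):=\inf_{u\in W^{1,p(x)}_\Gamma(\Omega)}\frac{\|u\|_{W^{1,p(x)}(\Omega)}}{\|u\|_{L^{r(x)}(\p\Omega)}},
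$$
where the norms are Luxemburg norms and $W^{1,p(x)}_\Gamma(\Omega)$ is the closure of the smooth functions that vanish near $\Gamma$. We assume that the critical set $\A_T:=\{x\in\p\Omega\colon r(x)=p_*(x)\}$ is not empty, so that compactness is lost.

\medskip

For a constant exponent $q$ the relevant quantity is
\begin{equation}\label{kappa}
\kappa(q)=\bar K(N,q)^{-1}:=\inf_{v\in C_c^\infty(\R^N)}\frac{\|\nabla v\|_{L^q(\R^N_+)}}{\|v\|_{L^{q_*}(\R^{N-1})}},
\end{equation}
which was computed by Escobar \cite{Escobar} for $q=2$ and by Nazaret \cite{Nazaret} in general. Extremals exist if $T<\kappa(q)$ \cite{FBR}, and this inequality holds when $q<(N+1)/2$ and $\p\Omega\setminus\Gamma$ has a point of positive mean curvature \cite{Adi,FBS}; see also \cite{NR}. More recently, Jiang, Shu and Wang found the powers at which the optimal trace inequality holds on all manifolds with boundary. Their range includes the power $q$ when $q>(N+1)/2$ (see the account in \cite[Section 1]{Li}).

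The variable exponent problem was first studied by Fern\'andez Bonder, Saintier and Silva \cite{FBSS}. Let $T_\delta(x)$ be the infimum of the quotient above over the functions supported in $B_\delta(x)$, and put
$$
\bar T_x:=\lim_{\delta\to0}T_\delta(x),\qquad \bar T:=\inf_{x\in\A_T}\bar T_x .
$$
Their main results, Theorems 5.4 and 5.6 of \cite{FBSS}, say that $\bar T_x\le\kappa(p(x))$ on $\A_T$, and that $T$ is attained if $T<\bar T$ \emph{and} $p^+<r^-$. They obtain $\bar T_x=\kappa(p(x))$ when $x$ is a local minimum of $p$ and a local maximum of $r$, and their local conditions for $T<\bar T$ are restricted to such points. These conditions rest on expansions from \cite{FBSS4} that require $p(x)<\min\{\sqrt N,N^2/(3N-2)\}$. For the interior immersion, the corresponding equality of constants is posed as an open problem in \cite{FBSS1}. We have not found later work that removes these restrictions.

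\medskip

Our first result, Theorem \ref{teoT}, is that no condition on the point is needed:
$$
\bar T_x=\bar K(N,p(x))^{-1}\qquad\text{for every }x\in\A_T .
$$
This is false if \eqref{modulus} is relaxed to log-H\"older continuity. The proof also answers the question in \cite{FBSS1}.

We then ask whether $T<\bar T$ alone gives an extremal. The answer depends on the size of $p$. Let $0<\alpha\le1$, let $p$ be Lipschitz, $r\in C^{0,\alpha}$, $\p\Omega\in C^{1,\alpha}$ and $\A_T\cap\Gamma=\emptyset$. Theorem \ref{teoexist} states that
$$
T<\bar T\quad\text{and}\quad p>\frac{N}{1+\alpha}\ \text{ on }\A_T\qquad\Longrightarrow\qquad T\text{ is attained},
$$
with no relation between $p^+$ and $r^-$. Theorem \ref{teocontra} shows that the threshold is exact: for every constant $p\le N/(1+\alpha)$ and every prescribed $r^-\in[1,p)$ there is an example with $T<\bar T$ and no extremal.

Finally we look for local conditions. Let the data be $C^2$, let $x_0\in\A_T$, and denote by $\p_t$ the inward normal derivative and by $H$ the mean curvature. Theorem \ref{teolocal} gives $T_\delta(x_0)<\bar T_{x_0}$ for all $\delta$ if the tangential gradient of $\kappa(p(\cdot))$ at $x_0$ is not zero, and also in the following cases:
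$$
\begin{array}{ll}
p(x_0)\le\frac{N+1}2:&\p_tp(x_0)<0,\quad\text{or}\quad \p_tp(x_0)=0\text{ and }H(x_0)>0;\\[3pt]
p(x_0)>\frac{N+1}2:&\p_tp(x_0)>0,\quad\text{or}\quad \nabla p(x_0)=0\text{ and }0\ne D^2p(x_0)\ge0.
\end{array}
$$
Theorem \ref{teoconverse} shows that, on either side of $(N+1)/2$, the opposite sign of $\p_tp$ leads to nonexistence. In particular the condition $\p_tp(x_0)>0$ of \cite[Theorem 6.5]{FBSS} has to be reversed when $p(x_0)<(N+1)/2$; see Remark \ref{sign}. We prove this converse only for exponents that are constant along the boundary near $x_0$, and it leaves out the value $p(x_0)=(N+1)/2$. All our examples of nonexistence have $\Gamma\ne\emptyset$.

\subsection*{Organization of the paper}
Section 2 fixes the notation and recalls known facts. The localized constant is computed in Section 3, and it is inserted in the concentration--compactness principle in Section 4. Section 5 contains the existence theorem and the example showing that it is sharp. Section 6 gives global and local conditions for $T<\bar T$, and Section 7 discusses the optimality of the local ones.

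\section{Preliminaries on variable exponent Sobolev spaces}

We write
$$
\rho(u)=\int_\Omega|\nabla u|^{p(x)}+|u|^{p(x)}\,dx,\qquad \sigma(u)=\int_{\p\Omega}|u|^{r(x)}\,dS,
$$
and $\|u\|=\inf\{\lambda>0\colon\rho(u/\lambda)\le1\}$, $\|u\|_\p=\inf\{\lambda>0\colon\sigma(u/\lambda)\le1\}$. Directly from the definitions,
\begin{equation}\label{normmod}
\rho(u)=\|u\|^{a},\qquad\sigma(u)=\|u\|_\p^{b},
\end{equation}
for some $a$ and $b$ lying between the extreme values of $p$ and of $r$, respectively, on the support of $u$. We abbreviate $W_\Gamma=W^{1,p(x)}_\Gamma(\Omega)$. The closure in $W^{1,p(x)}(\Omega)$ of the restrictions of $C_c^\infty(B_\delta(x_0))$ is denoted by $X_\delta(x_0)$; this is the space that defines $T_\delta(x_0)$. Integrals with no domain or measure indicated are taken over $\Omega$ with respect to $dx$.

Under our hypotheses $C^\infty(\bar\Omega)$ is dense in $W^{1,p(x)}(\Omega)$. This space is immersed continuously in $L^{p^*(x)}(\Omega)$, $p^*=Np/(N-p)$, and compactly in $L^{p(x)}(\Omega)$ \cite[Chapters 8 and 9]{libro}. The trace is compact into $L^{s(x)}(\p\Omega)$ if $\inf(p_*-s)>0$ \cite{Fan}. We also use the Brezis--Lieb lemma for modulars \cite{FBS1}: if $f_n\to f$ a.e.\ and $\int|f_n|^{s(x)}$ is bounded, then $|f_n|^{s(x)}-|f_n-f|^{s(x)}\to|f|^{s(x)}$ in $L^1$.

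\medskip

Let $1<q<N$ be constant and $\beta=(N-q)/(q-1)$. Notice that $\beta\ge1$ if and only if $q\le(N+1)/2$. By \cite{Nazaret}, the functions
$$
V_\ve(y,t)=c_0\,\ve^{\beta/q}R^{-\beta},\qquad R=|(y,t+\ve)|,\quad (y,t)\in\R^{N-1}\times(0,\infty),
$$
are extremals for $\kappa=\kappa(q)$, and
\begin{equation}\label{formula}
\kappa^{N+\beta}=\beta^{N-1}I(\beta),\qquad I(\beta)=\pi^{\frac{N-1}2}\,\frac{\mathbf\Gamma(\frac{\beta+1}2)}{\mathbf\Gamma(\frac{\beta+N}2)},
\end{equation}
where $\mathbf\Gamma$ is Euler's function. We choose $c_0$ so that $d\mu_\ve:=|\nabla V_\ve|^q\,dy\,dt$ is a probability measure on $\R^N_+$. Then $\int(\kappa V_\ve)^{q_*}dy=1$ and $\beta V_\ve=R|\nabla V_\ve|$. With constants $c$ depending only on $N$ and $q$,
\begin{equation}\label{bubble}
\begin{gathered}
d\mu_\ve=c\,\ve^\beta R^{-N-\beta}dy\,dt,\qquad V_\ve(y,0)^{q_*}=c\,\ve^{\beta+1}R^{-N-\beta},\\
\int_{\R^{N-1}}V_\ve^{q_*-1}dy=c\,\ve^{\frac{N-q}q}.
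\end{gathered}
\end{equation}
We always write $L=\ln(1/\ve)$.

We shall need Lions' compactness theorem \cite{Lions}: a normalized minimizing sequence for \eqref{kappa} has, after translations in $y$ and dilations $v\mapsto\ve^{(N-q)/q}v(\ve\,\cdot)$, a subsequence whose gradients converge in $L^q(\R^N_+)$ and whose traces converge in $L^{q_*}(\R^{N-1})$.

Near a boundary point, taken as the origin, $\Omega=\{x_N>\psi(x')\}$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. We call $(y,t)\mapsto(y,t+\psi(y))$ the \emph{flat coordinates}. They show that, as $\delta\to0$ and uniformly for $w$ supported in $B_\delta(x_0)$,
\begin{equation}\label{localconst}
\kappa(q)\|w\|_{L^{q_*}(\p\Omega)}\le(1+o(1))\|\nabla w\|_{L^q(\Omega)}.
\end{equation}

\section{The localized Sobolev trace constant}

The substitution $w=|u|^{p_*(x)/q_*}$ is a known way of proving critical immersions for Lipschitz exponents; see \cite{ER,Fan}. Under \eqref{modulus} the exponent cannot be differentiated. We therefore regularize it at a scale that depends on the height of $u$, and check that nothing is lost in the constant.

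\begin{prop}\label{freeze}
Let $x_0\in\p\Omega$, $p_0=p(x_0)$ and $\delta_n\to0$. If $u_n\in X_{\delta_n}(x_0)$ and $\rho(u_n)$ is bounded, then
$$
\kappa(p_0)^{p_0}\limsup_{n\to\infty}\Big(\int_{\p\Omega}|u_n|^{p_*(x)}dS\Big)^{p_0/(p_0)_*}\le m:=\limsup_{n\to\infty}\int|\nabla u_n|^{p(x)} .
$$
\end{prop}

\begin{proof}
By density and Fatou's lemma we may take $u_n$ smooth. Fix $q\in(1,p_0)$, so that $p>q$ in $B_{\delta_n}(x_0)$ for large $n$. Put $b=p_*/q_*$ and, for $\tau\ge1$,
$$
b_\tau(x)=\min_{\xi\in\bar\Omega}\big(b(\xi)+\tau^{\frac1{2N}}|x-\xi|\big).
$$
This function is $\tau^{1/(2N)}$-Lipschitz, and $0\le b-b_\tau\le C\omega(C\tau^{-1/(2N)})$. Given $\eta>0$, \eqref{modulus} provides $k\ge1$ such that $(b-b_\tau)\ln\tau\le\eta$ for $\tau\ge k$. Define the Lipschitz function
$$
w_n(x)=\int_k^{\max\{k,|u_n(x)|\}}\tau^{b_\tau(x)-1}\,d\tau .
$$
Then
\begin{equation}\label{wn}
|u_n|^b\le k^b+e^\eta b\,w_n,\qquad |\nabla w_n|\le|u_n|^{b-1}|\nabla u_n|+C|u_n|^{b+\frac1N}.
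\end{equation}
We have $p^*-q(b+\frac1N)=\frac{pq}{N-p}-\frac qN\ge\frac1{N(N-1)}$. Since $\int|u_n|^{p^*}$ is bounded and the supports shrink, the last term in \eqref{wn} tends to zero in $L^q(\Omega)$. Next, $(b-1)\frac{pq}{p-q}=p^*$, so Young's inequality gives
$$
\big(|u_n|^{b-1}|\nabla u_n|\big)^q\le|\nabla u_n|^p+\Big(1-\frac qp\Big)|u_n|^{p^*}.
$$
Hence $\limsup\int|\nabla w_n|^q\le m+C(1-q/p_0)$, with $C$ independent of $q$ and $\eta$. We apply \eqref{localconst} to $w_n$ and use the first inequality in \eqref{wn} on $\p\Omega\cap B_{\delta_n}(x_0)$, a set whose measure tends to zero. This yields
$$
\kappa(q)\limsup\Big(\int_{\p\Omega}|u_n|^{p_*}dS\Big)^{1/q_*}\le e^\eta\,b(x_0)\big(m+C(1-q/p_0)\big)^{1/q}.
$$
Let $\eta\to0$ and $q\to p_0$. Then $b(x_0)\to1$, and $\kappa$ is continuous by \eqref{formula}.
\end{proof}

With a partition of unity, Proposition \ref{freeze} shows that the trace is continuous into $L^{p_*(x)}(\p\Omega)$. So $T>0$. Moreover, by \eqref{normmod}, for each $x_0\in\A_T$ there are $\delta>0$ and $\theta>1$ such that
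\begin{equation}\label{superlinear}
\sigma(u)\le C\rho(u)^\theta\qquad\text{for $u$ in bounded subsets of }X_\delta(x_0).
\end{equation}

We also recall the scaling used in \cite[Lemma 5.1]{FBSS}. Let $x_0\in\A_T$, $q=p(x_0)$, $\phi\in C_c^\infty(\R^N)$ and $\phi_\ve=\ve^{-(N-q)/q}\phi((\cdot-x_0)/\ve)$. By \eqref{modulus}, $\ve^{p-q}$ and $\ve^{r-q_*}$ tend to $1$ uniformly on the support of $\phi_\ve$. Thus, for every $\lambda>0$,
\begin{equation}\label{scaling}
\rho(\phi_\ve/\lambda)\to\lambda^{-q}\int_{\R^N_+}|\nabla\phi|^q\,dx,\qquad \sigma(\phi_\ve/\lambda)\to\lambda^{-q_*}\int_{\R^{N-1}}|\phi|^{q_*}dy .
\end{equation}

\begin{teo}\label{teoT}
For every $x\in\A_T$ it holds that $\bar T_x=\bar K(N,p(x))^{-1}$. Consequently $\bar T=\min_{x\in\A_T}\bar K(N,p(x))^{-1}$.
\end{teo}

\begin{proof}
The inequality $\bar T_x\le\kappa(p(x))$ follows from \eqref{scaling}. Take $\delta_n\to0$ and $u_n\in X_{\delta_n}(x)$ with $\sigma(u_n)=1$ and $\|u_n\|\to\bar T_x$. Then $\rho(u_n)\to\bar T_x^{p(x)}$ by \eqref{normmod}. Since $|u_n|^r\le1+|u_n|^{p_*}$ and the supports shrink, $\liminf\int_{\p\Omega}|u_n|^{p_*}dS\ge1$. Proposition \ref{freeze} gives $\kappa(p(x))\le\bar T_x$.
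\end{proof}

\begin{remark}
Condition \eqref{modulus} is optimal. Let $\Omega$ be smooth, $t=\dist(x,\p\Omega)$, $r=q_*$, and $p=q-c/\ln(1/t)$ near $\p\Omega$, with $c>0$ arbitrarily small. This exponent is log-H\"older continuous. The first limit in \eqref{scaling} now acquires the factor $e^{-cN/q}$, so $\bar T_x\le e^{-cN/q^2}\kappa(q)$ at every boundary point.
\end{remark}

\begin{remark}
Since $b=p^*/q^*$ as well, \eqref{wn} also bounds $\int|u_n|^{p^*}$ in terms of $\|w_n\|_{L^{q^*}}$. Take $x_0\in\Omega$ and use the sharp Sobolev inequality in place of \eqref{localconst}. The same proof shows that, under \eqref{modulus}, the localized Sobolev constant of \cite{FBSS1} equals the sharp constant of the exponent $p(x_0)$ at every critical point $x_0\in\Omega$.
\end{remark}

\section{The concentration--compactness principle with the sharp constant}

The following is \cite[Theorem 4.1]{FBSS} with the constant made explicit. We include the short proof, which follows Lions' scheme.

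\begin{teo}\label{CCP}
Let $u_n\rightharpoonup u$ in $W^{1,p(x)}(\Omega)$. There are at most countably many points $x_i\in\A_T$ and numbers $\nu_i>0$ such that, along a subsequence and with $p_i=p(x_i)$,
\begin{align*}
|u_n|^{r(x)}dS&\rightharpoonup|u|^{r(x)}dS+\sum_i\nu_i\delta_{x_i},\\
|\nabla u_n|^{p(x)}dx&\rightharpoonup\mu\ge|\nabla u|^{p(x)}dx+\sum_i\kappa(p_i)^{p_i}\nu_i^{p_i/(p_i)_*}\delta_{x_i}.
\end{align*}
\end{teo}

\begin{proof}
Let $v_n=u_n-u$, and let $\tilde\nu$ and $\tilde\mu$ be weak limits of $|v_n|^rdS$ and $|\nabla v_n|^pdx$. By subcritical compactness $\tilde\nu$ is supported in $\A_T$. Since $v_n\to0$ in $L^{p(x)}(\Omega)$, applying \eqref{superlinear} to cut-offs of $v_n$ gives $\tilde\nu(B)\le C\tilde\mu(\bar B)^\theta$ for small balls $B$ near a point of $\A_T$. By differentiation of measures, $\tilde\nu=\sum\nu_i\delta_{x_i}$. The Brezis--Lieb lemma gives the first assertion.

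Now apply Proposition \ref{freeze} to a diagonal sequence of cut-offs of $v_n$ shrinking to $x_i$, and use $|v_n|^r\le1+|v_n|^{p_*}$. We get $\kappa(p_i)^{p_i}\nu_i^{p_i/(p_i)_*}\le\tilde\mu(\{x_i\})=\mu(\{x_i\})$. Finally, $\mu\ge|\nabla u|^pdx$ by lower semicontinuity.
\end{proof}

In the opposite direction, a concentrated mass can be added to any function at exactly this cost.

\begin{lema}\label{glue}
Let $x_0\in\A_T\setminus\Gamma$ and $q=p(x_0)$. If $w\in W_\Gamma$, $\nu\ge0$ and $\sigma(w)+\nu\ge1$, then
$$
\rho(w/T)+(\kappa(q)/T)^q\,\nu^{q/q_*}\ge1 .
$$
In particular, $T<\kappa(q)$ if $r<p$ at some point of $\p\Omega\setminus\Gamma$.
\end{lema}

\begin{proof}
Choose $\phi\in C_c^\infty(\R^N)$ with $\int|\phi|^{q_*}dy>\nu$ and with $\int_{\R^N_+}|\nabla\phi|^q\,dx$ as close as we like to $\kappa^q\nu^{q/q_*}$. By \eqref{scaling} and the Brezis--Lieb lemma, $\sigma(w+\phi_\ve)>1$ for small $\ve$. Hence $\rho((w+\phi_\ve)/T)\ge1$, and the same lemma gives the inequality as $\ve\to0$.

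For the last assertion, take a bump function $\varphi$ supported near the given point. For small $s>0$ we have $\rho(s\varphi/T)\le Cs^{p_1}$ and $\sigma(s\varphi)\ge cs^{r_1}$, with $r_1<p_1$. If $T\ge\kappa(q)$, then $1\le Cs^{p_1}+(1-cs^{r_1})^{q/q_*}$, which is false for small $s$.
\end{proof}

\section{Existence of extremals}

When $p^+>r^-$, a minimizing sequence may have a nonzero weak limit and concentrate the rest of its mass. To rule this out we use the interaction between the weak limit and a bubble, an idea that goes back to Brezis and Nirenberg \cite{BN}. For this the weak limit must be positive up to the boundary. The barrier in the next lemma is of the type used for the strong maximum principle, cf.\ \cite{Zhang}.

\begin{lema}\label{positive}
Let $p$ be Lipschitz and let $0\le U\in W_\Gamma$, $U\not\equiv0$. Assume that $\rho(w)\ge\rho(U)$ for every $w\in W_\Gamma$ with $w\ge U$ on $\p\Omega$. Then $U$ is bounded below by a positive constant near each point of $\p\Omega\setminus\Gamma$.
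\end{lema}

\begin{proof}
$U$ is a local minimizer of $\rho$ in $\Omega$. For log-H\"older exponents such minimizers are continuous in $\Omega$ \cite{FZ}. Moreover,
\begin{equation}\label{super}
\int p\big(|\nabla U|^{p-2}\nabla U\cdot\nabla\phi+U^{p-1}\phi\big)\ge0\qquad\text{for }0\le\phi\in W_\Gamma .
\end{equation}
Let $\nn$ be the inward normal. Suppose that $\xi\in\Omega$ and $s_1\le1$ satisfy
$$
U(\xi)>0,\qquad \bar B_{s_1}(\xi)\cap\Gamma=\emptyset,\qquad (x-\xi)\cdot\nn(x)\le0\ \text{ on }\p\Omega\cap B_{s_1}(\xi).
$$
Choose $s_0<s_1$ with $\bar B_{s_0}(\xi)\subset\{x\in\Omega\colon U>0\}$. For $s=|x-\xi|\in[s_0,s_1]$ put
$$
b=\int_s^{s_1}e^{-g(\tau)}d\tau,\qquad g(\tau)=Me^{\Lambda\tau},\quad M\ge1,
$$
and extend $b$ continuously by constants. In the annulus, $b\le e^{-g}$ and
$$
\diver(p|\nabla b|^{p-2}\nabla b)=p\,e^{-(p-1)g}\Big[(p-1)\Lambda g+\Big(g-\frac1p\Big)\p_sp-\frac{N-1}s\Big]\ge p\,b^{p-1},
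$$
provided that $\Lambda$ is large, independently of $M$. Also $\nabla b\cdot\nn\ge0$ on $\p\Omega$. Take $M$ so large that $b\le U$ in $B_{s_0}(\xi)$. With $\phi=(b-U)_+$, integration by parts shows that $b$ satisfies the reverse of \eqref{super}. Subtracting and using monotonicity we get $\phi=0$. So $U\ge b$ in $\Omega\cap B_{s_1}(\xi)$.

Applied to balls contained in $\Omega$, this shows that $\{U>0\}$ is closed in $\Omega$, so $U>0$ in $\Omega$. If $x_0\in\p\Omega\setminus\Gamma$, we apply it with $s_1$ small and $\xi=x_0+\frac{s_1}2\nn(x_0)$.
\end{proof}

We can now prove the main existence result. Part (a) is the convexity argument of \cite{FBSS1,FBSS}, now with an explicit $\bar T$.

\begin{teo}\label{teoexist}
Assume that $T<\bar T=\min_{\A_T}\bar K(N,p(x))^{-1}$ and that one of the following holds:
\begin{itemize}
\item[(a)] $p^+\le r^-$;
\item[(b)] $p$ is Lipschitz, $\A_T\cap\Gamma=\emptyset$ and, for some $\alpha\in(0,1]$, $r\in C^{0,\alpha}$, $\p\Omega\in C^{1,\alpha}$ and $p>N/(1+\alpha)$ on $\A_T$.
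\end{itemize}
Then $T$ is attained.
\end{teo}

\begin{proof}
Let $u_n\ge0$ be a minimizing sequence with $\sigma(u_n)=1$ and $u_n\rightharpoonup u$. In the notation of Theorem \ref{CCP}, put $\nu=\sum\nu_i$, $\vartheta_i=p_i/(p_i)_*<1$ and $c_i=(\kappa(p_i)/T)^{p_i}>1$. Then
\begin{equation}\label{split}
\rho(u/T)+\sum_ic_i\nu_i^{\vartheta_i}\le1,\qquad\sigma(u)+\nu=1 .
\end{equation}
If $\nu=0$, then $u$ is an extremal. Suppose that $\nu>0$. The sum in \eqref{split} exceeds $\nu$, so $\rho(u/T)<\sigma(u)$ and $u\not\equiv0$. In case (a) this contradicts $\rho(u/T)\ge\|u\|_\p^{p^+}\ge\|u\|_\p^{r^-}\ge\sigma(u)$. From now on we assume (b).

\emph{Step 1: reduction to one point.} We have $\sum c_i\nu_i^{\vartheta_i}\ge\sum(\nu_i/\nu)\,c_i\nu^{\vartheta_i}$, and the right side is an average. So one of the $x_i$, which we call $x_0$, satisfies
\begin{equation}\label{onepoint}
\rho(u/T)+(\kappa/T)^q\nu^{q/q_*}\le1,\qquad q=p(x_0),\quad\kappa=\kappa(q).
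\end{equation}
By Lemma \ref{glue}, $\rho(w/T)\ge\rho(u/T)$ whenever $w\in W_\Gamma$ and $w\ge u$ on $\p\Omega$. By Lemma \ref{positive}, $u\ge2k$ near $x_0$ for some $k>0$.

\emph{Step 2: a competitor.} In flat coordinates at $x_0$ let $W=\kappa\nu^{1/q_*}V_\ve$, so that $\int W^{q_*}dy=\nu$ and $\int_{\R^N_+}|\nabla W|^q\,dy\,dt=\kappa^q\nu^{q/q_*}$. Then $\{W>k\}=\{R<\ell\}$ with $\ell=c\,\ve^{1/q}$. Define
$$
z=(W-k)_+,\qquad m=\min\{(u-2k)_+,z\},\qquad w=u+z-m\in W_\Gamma .
$$
Thus $w=u$ outside $\{R<\ell\}$. Inside, $w=\max\{u,W+k\}$ and $2k+m=\min\{u,W+k\}$.

Put $F=\ve^{(N-q)/q}$. The hypothesis $q>N/(1+\alpha)$ says that $\alpha>(N-q)/q$. Since $(\ve/\ell)^\beta=cF$, \eqref{bubble} gives
\begin{equation}\label{errors}
\begin{gathered}
L\int_{R<\ell}R^\alpha d\mu_\ve+L\int_{R<\ell}R^\alpha V_\ve^{q_*}dy\le CL^2(\ve^\alpha+\ell^\alpha F)=o(F),\\
\int_{R>\ell}V_\ve^{q_*}dy\le C\ell^{N-1}=o(F).
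\end{gathered}
\end{equation}
On $\{R<\ell\}$ the logarithms of $W$ and $|\nabla W|$ are $O(L)$. So freezing the exponents and flattening the boundary only multiply the integrands by $1+O(LR^\alpha)$. Also $W^q\le CR^\alpha|\nabla W|^q$ there. Therefore
$$
\int|\nabla z/T|^p\le(\kappa/T)^q\nu^{q/q_*}+o(F),\qquad\int_{R<\ell}W^p\,dx=o(F).
$$
Let $e=\int|\nabla m|^p$. From $|\nabla w|^p+|\nabla m|^p=|\nabla u|^p+|\nabla z|^p$ a.e.\ and \eqref{onepoint},
\begin{equation}\label{up}
\rho(w/T)\le1-ce+o(F).
\end{equation}

We claim that $e\to0$. Indeed, $|\nabla m|\le|\nabla u|\mathbf 1_{\{R<\ell\}}+|\nabla z|\mathbf 1_{\{0<z\le u\}}$. For fixed $M$ we have $z\ge c_M/F$ on $\{R<M\ve\}$. By Chebyshev's inequality, the subset of $\{R<M\ve\}$ where $z\le u$ has measure at most $C_M\ve^N\int_{R<M\ve}u^{p^*}dx=o(\ve^N)$. Since $\mu_\ve(R>M\ve)\le CM^{-\beta}$, the claim follows.

On the boundary,
$$
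\sigma(w)=\sigma(u)+\int_{R<\ell}\big[(W+k)^r-(2k+m)^r\big]dS .
$$
By $(W+k)^r\ge W^r+kW^{r-1}$, \eqref{bubble} and \eqref{errors}, the first term of the integral contributes at least $\nu+cF$. By \eqref{superlinear} and $\rho(m)=e+o(F)$, the second is at most $C\ell^{N-1}+C(e+F)^\theta$. Hence
\begin{equation}\label{down}
\sigma(w)\ge1+cF-o(e+F).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{normmod}, the inequality $\|w\|_\p\le\|w/T\|$ reads $\ln\sigma(w)\le\lambda\ln\rho(w/T)$ for some $\lambda\in[1/N,r^+]$. With \eqref{up} and \eqref{down} this gives $c(e+F)\le o(e+F)$, a contradiction.
\end{proof}

Neither of the bounds $p^+\le r^-$ and $p>N/(1+\alpha)$ can be improved.

\begin{teo}\label{teocontra}
Let $0<\alpha\le1$, $1<q\le N/(1+\alpha)$ and $1\le r_0<q$, and let $p\equiv q$. There are a smooth domain $\Omega$, a closed set $\Gamma$ and $r\in C^{0,\alpha}(\p\Omega)$ such that $r^-=r_0$, $\A_T$ is a single point outside $\Gamma$, $T<\bar T$, and $T$ is not attained.
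\end{teo}

\begin{proof}
Fix a smooth bounded domain $\Omega\subset\R^N_+$ whose boundary contains the unit disc of $\R^{N-1}$. For small $\delta$ let $D=\{(y,0)\colon|y|<\delta\}$, $\Gamma=\p\Omega\setminus D$ and
$$
r(x)=q_*-(q_*-r_0)\min\{1,(2|x|/\delta)^\alpha\}.
$$
Then $\A_T=\{0\}$ and $q_*-r\ge|y|^\alpha$ on $D$. By Lemma \ref{glue}, $T<\kappa(q)=\bar T$. Functions in $W_\Gamma$ extend by zero to $\R^N_+$, so \eqref{kappa} applies to them.

Suppose that $u\ge0$ is an extremal with $\sigma(u)=1$. Below, level sets are subsets of $D$ and constants do not depend on $\delta$. Put
$$
\theta=q_*/q,\qquad A(h)=|\{u>h\}|,\qquad F(h)=\int_{\{u>h\}}u^{r-1}dy .
$$
For $h,\ell>0$ let $\phi=\min\{(u-h)_+,\ell\}$. Then $\sigma(u-\phi)\ge1-q_*\ell F(h)$ and
$$
T^q-\int|\nabla\phi|^q\ge\|u-\phi\|^q\ge T^q\sigma(u-\phi)^q .
$$
So $\int|\nabla\phi|^q\le C\ell F(h)$, and by \eqref{kappa},
\begin{equation}\label{levels}
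\ell^{q_*}A(h+\ell)\le C(\ell F(h))^\theta .
\end{equation}

\emph{Step 1: choice of a level.} Let $\eta>0$. If $\delta$ is small, there is $k\in[1,2]$ with $A(k)\le\eta F(k)$. Otherwise \eqref{levels} gives $A(h_{j+1})\le C_\eta2^{jq_*}A(h_j)^\theta$ for $h_j=2-2^{-j}$. Since $A(1)\le|D|$ is small, De Giorgi's iteration gives $A(2)=0$, so $k=2$ works after all.

Write $F=F(k)$. We have $F>0$, for otherwise $1=\sigma(u)\le2^{q_*}|D|$. Also $F\le1/h+h^{q_*}|D|$ for all $h\ge1$, so $F\to0$ as $\delta\to0$.

\emph{Step 2: some mass lies at height about $1/F$.} For $\ell\ge1$, \eqref{levels} bounds the integral of $u^{r-1}$ over $\{k+\ell<u\le k+2\ell\}$ by $C\ell^{\theta-1}F^\theta$. The integral over $\{k<u\le k+1\}$ is at most $CA(k)\le C\eta F$. Summing over dyadic $\ell$, and fixing $\eta$ small enough,
$$
\int_{\{k<u\le\eta/F\}}u^{r-1}dy\le C(\eta+\eta^{\theta-1})F\le F/2 .
$$
Moreover $\int_{\{u>4/F\}}u^{r-1}dy\le F/4$. So $G=\{\eta/F<u\le4/F\}$ satisfies $\int_Gu^rdy\ge\eta/4$. The part of $G$ where $|y|<c_1F^{q/(N-q)}$ contributes at most $Cc_1^{N-1}$, which is less than $\eta/8$ for a suitable $c_1$. As $\alpha q\le N-q$, we conclude that
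\begin{equation}\label{loss}
\int_G(q_*-r)u^r\ln u\,dy\ge cF^{\frac{\alpha q}{N-q}}\ln(\eta/F)\ge cF\ln(\eta/F).
\end{equation}

\emph{Step 3: the top of $u$ is worse than a bubble.} Let $w=\min\{u,k\}$ and $v=u-w$. By \eqref{kappa} and Lemma \ref{glue},
$$
\|w\|^q+\kappa^q\Big(\int_Dv^{q_*}dy\Big)^{1/\theta}\le\|u\|^q=T^q\le\|w\|^q+\kappa^q(1-\sigma(w))^{1/\theta}.
$$
Hence $\int_Dv^{q_*}dy\le\int_{\{u>k\}}u^rdy$. Where $u\ge4q_*$ we have
$$
v^{q_*}\ge u^r\big(1+(q_*-r)\ln u\big)\Big(1-\frac{2q_*}u\Big)\ge u^r-4q_*u^{r-1}+\tfrac12(q_*-r)u^r\ln u .
$$
Where $k<u<4q_*$, trivially $v^{q_*}\ge u^r-4q_*u^{r-1}$. Integrating and using \eqref{loss}, we get $cF\ln(\eta/F)\le8q_*F$. This is false for small $\delta$.
\end{proof}

Since $\alpha$ can be taken small, under \eqref{modulus} alone the inequality $T<\bar T$ does not imply existence for any value of $p$.

\section{Conditions for the strict inequality $T<\bar T$}

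\subsection{Global conditions}
Lemma \ref{glue} and Theorem \ref{teoexist} give a criterion that involves neither the size nor the shape of $\Omega$.

\begin{corol}
Assume hypothesis {\rm(b)} of Theorem \ref{teoexist}. If $r<p$ at some point of $\p\Omega\setminus\Gamma$, then $T<\bar T$ and $T$ is attained.
\end{corol}

\subsection{Local conditions}
Let $\p\Omega$ be $C^2$. As in \cite{FBSS}, we use Fermi coordinates $x=(y,\psi(y))+t\,\nn(y)$ at a boundary point, so that $t=\dist(x,\p\Omega)$. Let $h=D^2\psi(0)$ and $H=\operatorname{tr}h$; thus $H>0$ for a ball. If $v$ denotes $u$ in these coordinates, differentiation gives
\begin{equation}\label{fermi}
\begin{gathered}
dx=(1-Ht+\text{err})\,dy\,dt,\qquad dy\le dS\le(1+C|y|^2)\,dy,\\
|\nabla u|^2=(1+\text{err})|\nabla v|^2+2t\,h(\nabla_yv,\nabla_yv),
\end{gathered}
\end{equation}
where $\text{err}=o(t)+O(|y|^2)$, uniformly with respect to the base point.

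\begin{lema}\label{monotone}
$\kappa'(q)<0$ for $(N+1)/2\le q<N$.
\end{lema}

\begin{proof}
Here $\beta\le1$, and $\beta$ has negative derivative in $q$. Let $f(\beta)=(N-1)\ln\beta+\ln I(\beta)$. By \eqref{formula} we must show that $(N+\beta)f'>f$. The function $\Psi=\mathbf\Gamma'/\mathbf\Gamma$ is concave and $\Psi(1)-\Psi(\frac12)=2\ln2$. So $f'\ge(N-1)(1/\beta-\ln2)>0$. As $I(1)$ is the volume of the unit ball of $\R^{N-1}$, we get $f\le f(1)\le(N-1)\ln2$. Finally, $(N+\beta)(1/\beta-\ln2)\ge3(1-\ln2)>\ln2$.
\end{proof}

Assume now that $p$ and $r$ are $C^2$, and let $x_0\in\A_T$ and $q=p(x_0)$. For $2\ve\le\ell$, with $\ell\to0$ as $\ve\to0$, our test function is $z=(V_\ve-V_\ve|_{R=\ell})_+$, read in Fermi coordinates at $x_0$. Put
$$
\Lambda=\ln|\nabla V_\ve|=\tfrac1q\big((N+\beta)\ln\tfrac1R-\beta L\big)+O(1),\qquad G=-Ht+qt\,\frac{h(y,y)}{R^2}.
$$

\begin{lema}\label{expansion}
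With $C$ depending only on $N$ and $q$,
\begin{align}
\rho(z)&\le\int_{R<\ell}e^{(p-q)\Lambda}\big(1+G+o(R)\big)\,d\mu_\ve,\label{exp1}\\
\sigma(\kappa z)&\ge1-C(\ve/\ell)^\beta-o(\ve).\label{exp2}
\end{align}
\end{lema}

\begin{proof}
Inequality \eqref{exp1} follows from \eqref{fermi}, since $\nabla V_\ve$ is parallel to $(y,t+\ve)$ and $z^p\le CR^{p^-}|\nabla V_\ve|^p=o(R)|\nabla V_\ve|^p$.

Let $Z=\kappa z$ and $k=V_\ve|_{R=\ell}$. From $V_\ve^{q_*}-z^{q_*}\le q_*kV_\ve^{q_*-1}$ and \eqref{bubble} we get $\int Z^{q_*}dy\ge1-C(\ve/\ell)^\beta$. Next, $Z^r\ge Z^{q_*}(1+(r-q_*)\ln Z)$. The linear part of $r-q_*$ is odd in $y$ and integrates to zero. The rest contributes at most a constant times $L\int_{R<\ell}R^2V_\ve^{q_*}dy=o(\ve)$.
\end{proof}

\begin{teo}\label{teolocal}
Let $\p\Omega$, $p$ and $r$ be $C^2$, $x_0\in\A_T$, $q=p(x_0)$ and $a=\p_tp(x_0)$. Assume one of the following:
\begin{enumerate}
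\item the tangential gradient of $\kappa(p(\cdot))$ at $x_0$ is not zero;
\item $q\le(N+1)/2$ and $a<0$;
\item $q\le(N+1)/2$, $a=0$ and $H(x_0)>0$;
\item $q>(N+1)/2$ and $a>0$;
\item $q>(N+1)/2$, $\nabla p(x_0)=0$, and $D^2p(x_0)$ is positive semidefinite and not zero.
\end{enumerate}
Then $T_\delta(x_0)<\bar T_{x_0}$ for every $\delta>0$. If moreover $x_0\notin\Gamma$ and $x_0$ minimizes $\kappa(p(\cdot))$ on $\A_T$, then $T<\bar T$, and $T$ is attained under {\rm(a)} or {\rm(b)} of Theorem \ref{teoexist}.
\end{teo}

\begin{proof}
By Theorem \ref{teoT} it is enough to show that $T_\delta(x_0)<\kappa(q)$.

\emph{Case} (1). For small $s$ there is $x_s\in\p\Omega$ with $|x_s-x_0|\le s$ and $\kappa(q_s)\le\kappa(q)-cs$, where $q_s=p(x_s)$. Build $z$ at $x_s$ with the exponent $q_s$, with $\ell=s^2$ and $\ve=s^M$. Here $M$ is so large that the error $(\ve/\ell)^\beta$ is at most $s^2$. Since $p_*-r$ has a minimum at $x_0$, it is $O(s^2)$ on the support of $z$. So $p-q_s$ and $r-(q_s)_*$ are $O(s^2)$ there. The computation of Lemma \ref{expansion} gives $\rho(z)\le1+Cs^2L$ and $\sigma(\kappa(q_s)z)\ge1-Cs^2L$. Hence $\|z\|/\|z\|_\p\le\kappa(q)-cs+Cs^2\ln(1/s)<\kappa(q)$.

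In the remaining cases, by (1) and Lemma \ref{monotone}, we may assume that the tangential gradient of $p$ vanishes at $x_0$ if $\beta\le1$. By \eqref{normmod}, it suffices to obtain
\begin{equation}\label{goal}
\rho(z)\le1-A,\qquad\sigma(\kappa z)\ge1-B,\qquad 0\le NB<A<1 .
\end{equation}
We shall use that the mean of $1-\xi_N^2$ on the upper unit hemisphere, with respect to $\xi_N^\beta\,d\xi$, is $(N-1)/(N+\beta)=(q-1)/q$. This is a quotient of Beta integrals. It follows that the mean of $-H+q\,h(\xi',\xi')$ is
\begin{equation}\label{mean}
-H\,\frac{N-q}{N-1}.
\end{equation}

\emph{Cases} (2) \emph{and} (3) \emph{with} $\beta>1$. Take $\ell=1/L$, so that $B=o(\ve)$. We expand the exponential in \eqref{exp1}. The tangential derivatives of $p$ give an odd term, and therefore
\begin{equation}\label{exp3}
\rho(z)\le1+\int_{R<\ell}\big(at\Lambda+G+o(R)+O(R^2L^2)\big)\,d\mu_\ve .
\end{equation}
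The last two terms contribute $o(\ve)$. By scaling, $\int t\,d\mu_\ve=c\ve$ and $\int_{R<\ell}t\Lambda\,d\mu_\ve=(cN/q+o(1))\ve L$. On each horizontal hyperplane the direction of $(y,t+\ve)$ is distributed as $\xi_N^\beta\,d\xi$, so \eqref{mean} applies. We obtain
$$
\rho(z)\le1+c_1a\,\ve L(1+o(1))-c_2H\ve+o(\ve),\qquad c_1,c_2>0,
$$
and \eqref{goal} follows.

\emph{Cases} (2) \emph{and} (3) \emph{with} $\beta=1$. If $a<0$, take again $\ell=1/L$. Then $B$ and all the terms of the integral in \eqref{exp3}, except the first, are $O(\ve L)$. In polar coordinates about $(0,-\ve)$,
\begin{align*}
\int_{R<\ell}t\Lambda\,d\mu_\ve&=c\ve\int_\ve^\ell\Big((N+1)\ln\frac1s-L\Big)\frac{ds}s+O(\ve L)\\
&=c\Big(\frac{N-1}2+o(1)\Big)\ve L^2,
\end{align*}
which gives \eqref{goal}. If $a=0$, then $p-q=O(R^2)$ and we take $\ell=L^{-1/2}$. Now $B$ and $L\int_{R<\ell}R^2d\mu_\ve$ are $O(\ve L^{1/2})$. Polar coordinates and \eqref{mean} give $\int_{R<\ell}(G+o(R))\,d\mu_\ve=-(cH+o(1))\ve L$, and \eqref{goal} holds.

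\emph{Cases} (4) \emph{and} (5). Here $\beta<1$. In Fermi coordinates $p-q=Q+o(|(y,t)|^j)$, where $Q$ is a homogeneous polynomial of degree $j$, nonnegative on $\R^N_+$ and not zero, with $j=1$ in case (4) and $j=2$ in case (5). Let $\ell_0=L^{-1/j}$ and $\ell=M\ell_0$, and substitute $(y,t)=\ell_0\xi$. Then $|(p-q)\Lambda|\le C|\xi|^j$ and $(p-q)\Lambda\to-\beta Q(\xi)/q$. Since $|\xi|^{j-N-\beta}$ is locally integrable, dominated convergence gives
$$
\Big(\frac{\ell_0}\ve\Big)^\beta\int_{R<\ell}\big(1-e^{(p-q)\Lambda}\big)d\mu_\ve\to J(M):=c\int_{B_M\cap\R^N_+}\frac{1-e^{-\beta Q(\xi)/q}}{|\xi|^{N+\beta}}\,d\xi .
$$
The other terms in \eqref{exp1} are at most $C_M\int_{R<\ell}R\,d\mu_\ve\le C_M\ell_0(\ve/\ell_0)^\beta$. So we may take
$$
A=(J(M)+o(1))(\ve/\ell_0)^\beta,\qquad B=(CM^{-\beta}+o(1))(\ve/\ell_0)^\beta .
$$
As $J$ is positive and nondecreasing, \eqref{goal} holds for large $M$ and small $\ve$.
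\end{proof}

The change of sign has a simple explanation. For $\beta>1$ the decisive contribution comes from the core of the bubble, where the gradient is large and a smaller exponent lowers the energy. For $\beta<1$ it comes from the tail, where the gradient is small and a larger exponent lowers the energy.

\section{Optimality of the local conditions}

When $p$ is constant, part (ii) of the next theorem is closely related to the result of Jiang, Shu and Wang mentioned in the introduction. The device of adding a constant in Step 5 is taken from Brezis and Lieb \cite{BL}.

\begin{teo}\label{teoconverse}
Let $\p\Omega$ be $C^2$ and $p\in C^1(\bar\Omega)$. Suppose that $p\equiv q$ and $r\equiv q_*$ on $\p\Omega$ near $x_0$, and that either
\begin{itemize}
\item[(i)] $q<(N+1)/2$ and $\p_tp(x_0)>0$, or
\item[(ii)] $q>(N+1)/2$ and $p\le q$ near $x_0$.
\end{itemize}
Then, for all small $\delta$, $T_\delta(x_0)=\bar T_{x_0}$ and $T_\delta(x_0)$ is not attained.
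\end{teo}

\begin{proof}
Suppose not. Then, along a sequence $\delta\to0$, there is $u\in X_\delta(x_0)$ with $\rho(u)\le1\le\sigma(\kappa u)$. Dropping the zero order term and using density, we find a smooth $u$ supported in $B_\delta(x_0)$ with
$$
\int|\nabla u|^p<1\le\sigma(\kappa u).
$$
Constants below do not depend on $\delta$, and $t=\dist(x,\p\Omega)$.

\emph{Step 1: an auxiliary problem.} In case (i) put $P=p$ and $w=1$. In case (ii) fix $\gamma_1\in(\beta,1)$ and put $P=q$ and $w=1-t^{\gamma_1}$. Let $\E(v)=\int w|\nabla v|^P$, and let $Y$ be the space $X_{2\delta}(x_0)$ for the exponent $P$. We claim that
$$
m:=\inf\{\E(v)\colon v\in Y,\ \sigma(\kappa v)=1\}<1 .
$$
This is clear in case (i). In case (ii), let $\langle f\rangle(x)$ be the average of $f$ over $B_{t^2}(x)$, and take $v=\langle u\rangle$, which has the same trace as $u$. With $g=|\nabla u|$ we have $|\nabla v|\le(1+2t)\langle g\rangle$ and $\langle g\rangle\le M:=t^{-2N}$. Let $J$ be the convex function that equals $s^q$ for $s\le M$ and continues along its tangent line. On $B_{t^2}(x)$ we have $q-Ct\le p\le q$, so
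$$
J(g)\le\tfrac qpM^{q-p}g^p\le\big(1+Ct\ln\tfrac1t\big)g^p .
$$
Jensen's inequality gives $w|\nabla v|^q\le(1-2t)\langle g^p\rangle$ for small $\delta$. For $|\xi|\le1$ the map $x\mapsto x+t^2\xi$ is injective near $x_0$, with Jacobian at least $1-2t$. Hence $\E(v)\le\int g^p<1$, and the claim follows.

Since $P\le q_*$, scaling gives $\E(v)\ge m\,\sigma(\kappa v)$ whenever $\sigma(\kappa v)\le1$. Let $U\ge0$ be the weak limit of a minimizing sequence and $s=\sigma(\kappa U)$. As $w=1$ on $\p\Omega$, Theorem \ref{CCP} gives $m\ge ms+(1-s)$. So $s=1$ and $U$ is a minimizer.

\emph{Step 2: two variations.} Put $E=|\nabla U|^P$ and $F=\int_{\p\Omega}U^{q_*-1}dS$. By Step 1,
$$
\E(U)-\E(v)\le C\int_{\p\Omega}(U^{q_*}-v^{q_*})\,dS\qquad\text{for }v\in Y,\ 0\le v\le U .
$$
Take first $v=(U-k)_+$. Then take $v=(1-\zeta^N)U$ with $0\le\zeta\le1$ Lipschitz; by convexity, $|\nabla v|^P\le(1-\zeta^N)E+C|\nabla\zeta|^PU^P$. We obtain
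\begin{equation}\label{variations}
\int_{U<k}E\,dx\le CkF,\qquad\int\zeta^NE\le C\int|\nabla\zeta|^PU^P+C\int_{\p\Omega}\zeta^NU^{q_*}dS .
\end{equation}
On $\Omega\cap B_{2\delta}(x_0)$ we have $q\le P\le q+\eta$, where $\eta=O(\delta)$ in case (i) and $\eta=0$ in case (ii). For $v$ in bounded subsets of $Y$, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\|v\|_{L^{q^*}(\Omega)}+\|v\|_{L^{q_*}(\p\Omega)}\le C\Big(\int|\nabla v|^P\Big)^{1/(q+\eta)} .
\end{equation}
Put $\theta=q_*/(q+\eta)$, which stays away from $1$.

\emph{Step 3: center and scale.} We have $\int|\nabla U|^q\le1+o(1)$. So, in flat coordinates, the functions $U$ form a minimizing sequence for \eqref{kappa}. By Lions' theorem there are $x_\delta\in\p\Omega\cap B_{C\delta}(x_0)$ and $\ve\le C\delta$ such that $U$, centered at $x_\delta$ and dilated by $\ve$, converges strongly along a subsequence to a nonzero limit.

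By \eqref{variations} and \eqref{sob} for $\min\{U,k\}$, the boundary integral of $U^{q_*-1}$ over $\{k/2<U\le k\}$ is at most $Ck^{-1}(kF)^\theta$. Summing as in Step 2 of Theorem \ref{teocontra}, we find that the boundary integral of $U^{q_*}$ over $\{c/F<U<C/F\}$ is bounded below. By the strong convergence, $F$ is then comparable to $\ve^{(N-q)/q}$. Changing $\ve$ by a bounded factor, we assume that $F=\ve^{(N-q)/q}$.

\emph{Step 4: decay.} Let $d=|x-x_\delta|$. In case (i) fix $1<\gamma<\min\{q,\beta,2\}$, and in case (ii) let $\gamma=\beta$. Put $\hat\ve=\ve^{1-N\eta/\gamma}$. We claim that
\begin{equation}\label{decay}
\int_{d>s}E\,dx+\int_{\p\Omega\cap\{d>s\}}U^{q_*}dS\le C(\hat\ve/s)^\gamma\qquad\text{for all }s>0 .
\end{equation}
The function $v=F\,U(x_\delta+\ve\,\cdot)$ is bounded in $L^{q^*}$. By \eqref{variations} and \eqref{sob},
$$
|\{v>\tau\}|\le C\tau^{-q^*(1-\frac1{q+\eta})}\qquad\text{for }\tau\le1 .
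$$
Let $q_1=Nq/(N-q+\gamma)$. Then $q<q_1<q^*$ and, for small $\delta$, $q_1\ge q^*(1-\frac1{q+\eta})$. So $|\{v>\tau\}|\le C\tau^{-q_1}$ for all $\tau$, and hence $\int_{B_{2\lambda}}v^q\,dx\le C\lambda^{q-\gamma}$. Using $v^P\le v^q+v^{q^*}$ and scaling back with $s=\lambda\ve\ge\ve$,
$$
\int_{d<2s}(U/s)^P\,dx\le C\ve^{-N\eta}\lambda^{-\gamma}=C(\hat\ve/s)^\gamma .
$$
Let $n(s)$ be the boundary integral in \eqref{decay} and $f(s)=n(s)+(\hat\ve/s)^\gamma$. Taking in \eqref{variations} a function $\zeta$ that vanishes for $d<s$ and equals $1$ for $d>2s$, we get $\int_{d>2s}E\,dx\le Cf(s)$. Then \eqref{sob}, applied to $U$ cut off between $2s$ and $4s$, gives $n(4s)\le Cf(s)^\theta$. By Step 3, $f(s)$ is as small as we like for $s\ge M\hat\ve$, if $M$ is large. For such $s$ we therefore have $n(4s)\le\frac12\,4^{-\gamma}f(s)$. Iteration gives \eqref{decay}, which is trivial for smaller $s$.

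Let $\tilde U$ be $U$ in Fermi coordinates at $x_\delta$, and let now $g=|\nabla U|$. By \eqref{kappa}, \eqref{fermi} and $\sigma(\kappa U)=1$,
\begin{equation}\label{deficit}
\begin{split}
0\le D&:=\|\nabla\tilde U\|_{L^q(\R^N_+)}^q-\kappa^q\|\tilde U\|^q_{L^{q_*}(\R^{N-1})}\\
&\le\int(1+Ct+Cd^2)g^q-1+C\int_{\p\Omega}d^2U^{q_*}dS .
\end{split}
\end{equation}

\emph{Step 5: case} (ii). Here $\hat\ve=\ve$ and $\int g^q<1+\int t^{\gamma_1}g^q$. Since $t\le d\le C\delta$ on the support of $U$, \eqref{decay} and \eqref{deficit} give $D\le C\delta^{\gamma_1}(\ve/\delta)^\beta$.

On the other hand, let $\zeta$ be a cut-off at scale $\delta$ equal to $1$ on the support of $\tilde U$. Apply \eqref{kappa} to $\tilde U+k\zeta$, and use $(\tilde U+k)^{q_*}\ge\tilde U^{q_*}+q_*k\tilde U^{q_*-1}$. As long as $kF$ is bounded, we get $D\ge ckF-Ck^q\delta^{N-q}$. The choice $k=c_1(F\delta^{q-N})^{1/(q-1)}$, with $c_1$ small, makes $kF=c_1(\ve/\delta)^\beta$ and gives $D\ge c(\ve/\delta)^\beta$. This is a contradiction for small $\delta$.

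\emph{Step 6: case} (i). Here $\int g^p<1$ and $q+ct\le p\le q+Ct$. By \eqref{decay}, $\int d^2E$ and $\int_{\p\Omega}d^2U^{q_*}dS$ are $O(\hat\ve^\gamma)=o(\ve)$. Fix $M$ so large that $g^p\ge(1+Ct+t)g^q$ where $g\ge M$, with $C$ as in \eqref{deficit}. Then \eqref{deficit} gives
\begin{equation}\label{last}
\int_{g\ge M}t\,g^q\,dx\le C\int_{g<M}d\,g^q(1+|\ln g|)\,dx+o(\ve).
\end{equation}
By the strong convergence, $\int_{t>c\ve}g^q\,dx\ge c$, while $\int_{g<M}g^q\,dx\le C\delta^N$. So the left side is at least $c\ve$.

On the right side, the set $\{d\le\sqrt\ve\}$ contributes $O(\ve^{(N+1)/2})$ and the set $\{g<\ve^2\}$ contributes $O(\ve^2)$. On the remaining set $g^q(1+|\ln g|)\le CL\ve^{-2\eta}E$. By \eqref{decay} it contributes at most $CL\,\ve^{(1+\gamma)/2-(N+2)\eta}$. All three terms are $o(\ve)$, which contradicts \eqref{last}.
\end{proof}

Together with Theorems \ref{teoexist} and \ref{teolocal}, this gives a characterization.

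\begin{corol}
Let the data be $C^2$. Assume that $p\equiv q\ne(N+1)/2$ and $r\equiv q_*$ on $\p\Omega$ near $x_0$, and that $\p_tp(x_0)\ne0$. For small $\delta$, the constant $T_\delta(x_0)$ is attained if and only if
$$
\Big(q-\frac{N+1}2\Big)\,\p_tp(x_0)>0 .
$$
\end{corol}

\begin{proof}
If the product is positive, then $T_\delta(x_0)<\kappa(q)$ by Theorem \ref{teolocal}, and the proof of Theorem \ref{teoexist}(a) applies in $X_\delta(x_0)$. If it is negative, Theorem \ref{teoconverse} applies.
\end{proof}

\begin{remark}\label{sign}
Let $\Omega_0$ be smooth, $x_0\in\p\Omega_0$, $q<(N+1)/2$ and $p=q+\dist(\cdot,\p\Omega_0)$ near $x_0$. For small $\delta$, take a smooth domain $\Omega\subset\Omega_0\cap B_{\delta/2}(x_0)$ that coincides with $\Omega_0$ near $x_0$. Let $\Gamma$ be the closure of $\p\Omega\cap\Omega_0$, and let $r\equiv q_*$. Then $p^+<r^-$ and $\bar T=\bar T_{x_0}$, the point $x_0$ is a minimum of $p$ and a maximum of $r$, and $\p_tp(x_0)>0$. These are the hypotheses of \cite[Theorem 6.5]{FBSS}. However, by Theorem \ref{teoconverse} and extension by zero, $T=\bar T$ and there is no extremal. The discrepancy arises in the last step of the proof in \cite{FBSS}, where an inequality is divided by $\ve\ln\ve<0$ without being reversed. Theorem \ref{teolocal}(4) shows that the condition $\p_tp(x_0)>0$ is the right one when $p(x_0)>(N+1)/2$.
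\end{remark}

\end{document}
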